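# A short proof that $F$-regularity ascends along flat maps with Gorenstein closed fiber

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

All rings in this note are Noetherian and have prime characteristic $p$; the terms from tight closure theory are recalled in §2. Hochster and Huneke [HH4, §7] asked which conditions on the fibers of a flat local map allow $F$-regularity to pass from the source to the target. Aberbach [Ab, Theorems 3.4 and 3.6] gave an answer for Gorenstein closed fibers. Our aim is to derive both of his theorems from a single colon computation.

**Theorem 3.3.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a flat local map, with $R$ weakly $F$-regular and $S/\mathfrak mS$ Gorenstein. Each of the following conditions makes $S$ weakly $F$-regular.*

1. *$S/\mathfrak mS$ is $F$-injective, and some element of $R^\circ$ is a test element for $S$.*
2. *$S/\mathfrak mS$ is $F$-rational, and $S$ has a test element outside $\mathfrak mS$.*
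3. *$S/\mathfrak mS$ is $F$-rational, and $R$ is excellent or, more generally, $\widehat R$ is weakly $F$-regular.*

This contains [Ab, Theorem 3.4], in which $R$ is also assumed to be Cohen–Macaulay. The hypothesis on $\widehat R$ in (3) is the weakest possible (Corollary 3.4). An example of Singh [Si] shows that the Gorenstein hypothesis cannot be omitted.

**Theorem 3.5.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a flat local map of reduced $F$-finite rings whose closed fiber is Gorenstein and $F$-rational. If $R$ is strongly $F$-regular, then so is $S$.*

Cases (1) and (2) of Theorem 3.3 are already short in [Ab], because the multiplier $c$ in the tight closure test is given to lie in $R$, or to survive in the closed fiber. The difficulty in the other two statements is that no such $c$ is given. For (3), Aberbach proves a linear growth estimate for the ideals $(I^{[q]}:u^q)$, using elements of small order in $R^+$ [HH3] and the valuation theorem of Rees. He then appeals to persistence of tight closure. For Theorem 3.5 he first manufactures a suitable $c$, by proving the theorem for $S_{\mathfrak mS}$ and using the openness of the strongly $F$-regular locus. The strong case is also treated by Ma and Polstra [MP, Chapter 7]. As we recall it, their proof keeps this two-stage plan, with Chevalley's lemma in place of the valuations.

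Our observation is that a suitable $c$ need not be found. Modulo the extension of some $\mathfrak m$-primary ideal, *every* nonzero $c\in S$ is a nonzero element of $R$ times an element that survives in the fiber (Lemma 3.1). The two easy cases then combine to give the hard ones. We use no valuations, persistence or openness theorem, and we never localize $S$, complete it, or construct a test element for it.

The reduction to irreducible ideals and the use of flatness to compute colons come from [HH4] and [Ab]. Chevalley's lemma is applied to chains of colon ideals in [HH3] and [Ab], and we claim no novelty for that step. Lemma 3.1 is an elementary relative of the notion of content [OR]; compare also the use of freeness over an Artinian base by Aberbach and Enescu [AE, Remark 3.2]. For further base change theorems see [AE] and [Ha].

## §2. Preliminaries on tight closure

Let $A$ be a ring, and let $A^\circ$ be the set of elements lying in no minimal prime. The letter $q$ always denotes a power of $p$, and $I^{[q]}$ is the ideal generated by the $q$th powers of the elements of $I$. The *tight closure* $I^*$ consists of the $u$ for which some $c\in A^\circ$ satisfies $cu^q\in I^{[q]}$ for all $q\gg0$. A *test element* is one $c\in A^\circ$ that serves for all $I$ and all $u\in I^*$. An ideal $I$ is *Frobenius closed* if $u^q\in I^{[q]}$ forces $u\in I$. Tightly closed ideals are Frobenius closed, and they are stable under intersections and colons [HH2, §4].

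We call $A$ *weakly $F$-regular* if all its ideals are tightly closed. As in [Ab], a local ring is *$F$-rational* (respectively, *$F$-injective*) if its parameter ideals are tightly closed (respectively, Frobenius closed). A reduced $F$-finite ring $A$ is *strongly $F$-regular* if for each $c\in A^\circ$ there are a $q$ and an $A$-linear map $A^{1/q}\to A$ sending $c^{1/q}$ to $1$. Such a ring is weakly $F$-regular [HH1, Theorem 3.1].

We quote the following standard results about a local ring $(A,\mathfrak m)$.

**(A)** If $A$ is weakly $F$-regular or $F$-rational, it is a normal domain [HH4, Theorem 4.2].

**(B)** If $A$ is normal, it has a descending chain of irreducible $\mathfrak m$-primary ideals cofinal with the powers of $\mathfrak m$ [Ho]. We call this an *approximating chain*. Excellence is not needed, as $A$ is either regular or of depth at least two.

**(C)** If $A$ is an excellent domain, some element of $A^\circ$ is a test element for $\widehat A$ [HH4, §6].

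**(D)** If $A$ is $F$-finite and strongly $F$-regular, so is $\widehat A$. (Choose $d\ne0$ with $A_d$ regular. Then $\widehat A_d$ is regular, because $A$ is excellent [Ku]. A splitting for $d$ extends to $\widehat A$, and [HH1, Theorem 3.3] applies.)

**(E)** *Chevalley's lemma* [Ch]. If $A$ is complete and a descending sequence of ideals has zero intersection, then any $\mathfrak m$-primary ideal contains all but finitely many of its terms.

Both kinds of $F$-regularity can be checked on an approximating chain. These criteria are well known, and we include the arguments.

**Lemma 2.1.** *Let $\{Q_t\}$ be an approximating chain in a local ring $A$, and let $v_t$ generate the socle of $A/Q_t$.*

(a) *If $v_t\notin Q_t^*$ for all $t$, then $A$ is weakly $F$-regular.*

(b) *Suppose $A$ is reduced and $F$-finite, and fix $c\in A$ and $q$. If $cv_t^q\notin Q_t^{[q]}$ for all $t$, then some $A$-linear map $A^{1/q}\to A$ sends $c^{1/q}$ to $1$.*

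*Proof.* (a) Any ideal strictly containing $Q_t$ contains $v_t$, so $Q_t^*=Q_t$. An ideal $J\supseteq Q_t$ equals $Q_t:(Q_t:J)$, by duality over $A/Q_t$, and so is tightly closed. An arbitrary ideal $J$ equals $\bigcap_t(J+Q_t)$.

(b) Consider the map $A\to A^{1/q}$ with $1\mapsto c^{1/q}$. After tensoring with $A/Q_t$ it does not kill the socle, so it is injective. The injective hull $E$ of the residue field is the union of the modules $(0:_EQ_t)\cong A/Q_t$, so the map is also injective after tensoring with $E$. By Matlis duality, evaluation at $c^{1/q}$ is a map $\operatorname{Hom}_A(A^{1/q},A)\to A$ whose completion is onto. Hence it is onto. ∎

The next statement is all that we need in place of the growth estimate [Ab, Proposition 2.4].

**Proposition 2.2.** *Let $(R,\mathfrak m)$ be local, and let $\mathfrak a$ be an $\mathfrak m$-primary ideal.*

(a) *If $\widehat R$ is weakly $F$-regular, $I\subseteq R$ is an ideal and $u\in R\setminus I$, then $(I^{[q]}:u^q)\subseteq\mathfrak a$ for all $q\gg0$.*

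(b) *If $R$ is $F$-finite and strongly $F$-regular, the bound on $q$ can be taken independent of $I$ and $u$.*

*Proof.* By faithful flatness and (D), we may assume that $R$ is a complete weakly $F$-regular domain. In (a) put $A_q=(I^{[q]}:u^q)$. In (b) let $A_q$ be the sum of these ideals over all pairs with $u\notin I$.

If $ru^{pq}\in I^{[pq]}$, then $(ru^q)^p\in(I^{[q]})^{[p]}$, whence $ru^q\in I^{[q]}$. So the $A_q$ descend, and by (E) it is enough to show that each $r\neq0$ lies outside some $A_q$. In (a) this holds because $u\notin I^*$. In (b), choose an $R$-linear map $\psi:R^{1/q}\to R$ with $\psi(r^{1/q})=1$. Whenever $su^q\in I^{[q]}$ with $u\notin I$, we have $u\,\psi(s^{1/q})\in I$, and so $\psi(s^{1/q})\in\mathfrak m$. By additivity, $\psi(s^{1/q})\in\mathfrak m$ for all $s\in A_q$. Thus $r\notin A_q$. ∎

## §3. Ascent along flat local maps

Throughout this section $(R,\mathfrak m)\to(S,\mathfrak n)$ is a flat local map and $\overline S=S/\mathfrak mS$. We begin with the factorization of the multiplier.

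**Lemma 3.1.** *For every nonzero $c\in S$ there are an $\mathfrak m$-primary ideal $\mathfrak a\subseteq R$ and elements $x\in R\setminus\mathfrak a$ and $y\in S\setminus\mathfrak mS$ with*
$$c\equiv xy \pmod{\mathfrak aS}.$$

*Proof.* By Krull's intersection theorem, $c\notin\mathfrak m^NS$ for some $N$. Let $\mathfrak a\supseteq\mathfrak m^N$ be maximal among the ideals of $R$ with $c\notin\mathfrak aS$, and choose $x\notin\mathfrak a$ with $\mathfrak mx\subseteq\mathfrak a$. By maximality $c\equiv xy\pmod{\mathfrak aS}$ for some $y\in S$. If $y$ were in $\mathfrak mS$, then $c$ would be in $\mathfrak aS$. ∎

Now assume that $R$ is weakly $F$-regular and $\overline S$ is Gorenstein. By (A) and (B), $R$ has an approximating chain $\{I_t\}$. Let $u_t$ generate the socle of $R/I_t$. Choose $\mathbf z=z_1,\dots,z_d\in S$ lifting a system of parameters of $\overline S$, and $b\in S$ lifting a socle generator of $\overline S/\mathbf z\overline S$. Set
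$$\mathbf z^{[t]}=z_1^t,\dots,z_d^t,\qquad b_t=(z_1\cdots z_d)^{t-1}b,\qquad Q_t=I_tS+\mathbf z^{[t]}S,\qquad v_t=u_tb_t.$$

Since $\mathbf z$ is a regular sequence on $\overline S$, multiplication by $(z_1\cdots z_d)^{(t-1)q}$ gives an injection
$$\overline S/\mathbf z^{[q]}\overline S\hookrightarrow\overline S/\mathbf z^{[tq]}\overline S.\tag{$*$}$$
Taking $q=1$, we see that $b_t$ generates the socle of $\overline S/\mathbf z^{[t]}\overline S$. For the same reason, each ring $T=S/\mathbf z^{[n]}S$ is flat over $R$ [Mat, Corollary to Theorem 22.5]. Hence, for ideals $J,J'\subseteq R$,
$$(JT:_TJ')=(J:_RJ')T.\tag{$**$}$$

**Proposition 3.2.** (a) *The $Q_t$ form an approximating chain in $S$, and $v_t$ generates the socle of $S/Q_t$.*

(b) *Let $\mathfrak a\subseteq R$ be any ideal, and let $c\equiv xy\pmod{\mathfrak aS}$ with $x\in R$ and $c,y\in S$. Suppose that $t$ and $q$ satisfy*
$$\text{(i)}\quad x\notin\mathfrak a+(I_t^{[q]}:u_t^q),\qquad\qquad\text{(ii)}\quad yb^q\notin\mathbf z^{[q]}\overline S.$$
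*Then $cv_t^q\notin Q_t^{[q]}$.*

*Proof.* (a) The $Q_t$ descend and are cofinal with the powers of $\mathfrak n$. By $(**)$, the annihilator of $\mathfrak m$ in $S/Q_t$ is generated by $u_t$ and is isomorphic to $\overline S/\mathbf z^{[t]}\overline S$. So the socle of $S/Q_t$ is one-dimensional, generated by $u_tb_t$.

(b) Put $T=S/\mathbf z^{[tq]}S$ and $J=I_t^{[q]}+\mathfrak au_t^q$. Condition (i) says that $xu_t^q\notin J$. If $cv_t^q\in Q_t^{[q]}$, then $(xu_t^q)(yb_t^q)\in JT$, and $(**)$ gives
$$yb_t^q\in(J:_Rxu_t^q)T\subseteq\mathfrak mT.$$
Thus $yb^q$ lies in the kernel of $(*)$, contrary to (ii). ∎

One remark will be used repeatedly. If $\overline S$ is $F$-rational, then it is a domain and $b\notin(\mathbf z\overline S)^*$. Therefore:

$(\dagger)$ *If $\overline S$ is $F$-rational and $y\notin\mathfrak mS$, then* (ii) *holds for infinitely many $q$.*

**Theorem 3.3.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a flat local map, with $R$ weakly $F$-regular and $S/\mathfrak mS$ Gorenstein. Each of the following conditions makes $S$ weakly $F$-regular.*

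1. *$S/\mathfrak mS$ is $F$-injective, and some element of $R^\circ$ is a test element for $S$.*
2. *$S/\mathfrak mS$ is $F$-rational, and $S$ has a test element outside $\mathfrak mS$.*
3. *$S/\mathfrak mS$ is $F$-rational, and $R$ is excellent or, more generally, $\widehat R$ is weakly $F$-regular.*

*Proof.* If $S$ is not weakly $F$-regular, then by Lemma 2.1(a) there are $t$ and $c\in S^\circ$ with $cv_t^q\in Q_t^{[q]}$ for all $q\gg0$. In cases (1) and (2) we take $c$ to be the given test element. Proposition 3.2(b) gives a contradiction once we choose $\mathfrak a,x,y$ so that (i) and (ii) hold together for infinitely many $q$.

(1) Take $(\mathfrak a,x,y)=(0,c,1)$. Since $u_t\notin I_t^*$, (i) holds for infinitely many $q$. Since $\mathbf z\overline S$ is Frobenius closed, (ii) holds for all $q$.

(2) Take $(\mathfrak a,x,y)=(0,1,c)$. Since $I_t$ is Frobenius closed, (i) holds for all $q$. Now use $(\dagger)$.

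(3) If $R$ is excellent, then (C) and case (1), applied to $R\to\widehat R$, show that $\widehat R$ is weakly $F$-regular. So we may assume the latter. Take $\mathfrak a,x,y$ from Lemma 3.1. Since $x\notin\mathfrak a$, Proposition 2.2(a) gives (i) for all $q\gg0$. Now use $(\dagger)$. ∎

**Corollary 3.4.** *For a weakly $F$-regular local ring $R$, the following are equivalent:*

(a) *$\widehat R$ is weakly $F$-regular;*

(b) *every flat local extension of $R$ with Gorenstein $F$-rational closed fiber is weakly $F$-regular.*

*Proof.* Theorem 3.3(3) shows that (a) implies (b). Conversely, $\widehat R$ is one such extension. ∎

These conditions can fail when $R$ is not excellent, by an example of Loepp and Rotthaus [LR].

The strong case needs no further construction, because condition (ii) does not involve $t$.

**Theorem 3.5.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a flat local map of reduced $F$-finite rings whose closed fiber is Gorenstein and $F$-rational. If $R$ is strongly $F$-regular, then so is $S$.*

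*Proof.* Given $c\in S^\circ$, take $\mathfrak a,x,y$ from Lemma 3.1. By Proposition 2.2(b), for all sufficiently large $q$ condition (i) holds for every $t$ at once. By $(\dagger)$, one such $q$ also satisfies (ii). For this $q$, Proposition 3.2(b) gives $cv_t^q\notin Q_t^{[q]}$ for all $t$. By Lemma 2.1(b), some $S$-linear map $S^{1/q}\to S$ sends $c^{1/q}$ to $1$. ∎
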